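\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\del}{\partial}
\newcommand{\delb}{\bar{\partial}}
\newcommand{\IP}[1]{\langle #1\rangle}
\newcommand{\DD}{\mathbb D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Ups}{\Upsilon}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
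\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Ricci-Yang-Mills flow on two-dimensional orbifolds]{Ricci-Yang-Mills flow on two-dimensional orbifolds with compact structure group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the existence time and limiting behavior of every solution of Ricci-Yang-Mills flow on a principal bundle with compact connected structure group over a closed oriented two-dimensional orbifold. The outcome is decided by the Euler characteristic and the holomorphic type of the initial connection. On teardrops and spindles the flow converges to a soliton. As a consequence, so does invariant pluriclosed flow on the associated elliptic Hopf surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed, connected, oriented two-dimensional orbifold, and $P\to\Sigma$ a principal orbibundle whose structure group $K$ is compact and connected. Fix an Ad-invariant inner product $h=\IP{\cdot,\cdot}$ on $\mathfrak k$. The \emph{Ricci-Yang-Mills flow (RYM flow)} \cite{S07,Young} evolves a metric $g$ on $\Sigma$ and a connection $A$ on $P$ by
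\begin{equation}\label{f:RYM}
\del_t g=-2\Rc_g+F_A^2,\qquad \del_tA=-d_A^*F_A,
\end{equation}
where $(F_A^2)_{ij}=g^{kl}\IP{F_{ik},F_{jl}}$. This system is a symmetry reduction of generalized Ricci flow and, for $K=T^2$, of pluriclosed flow \cite{S19,S21}.

The two uncoupled equations are well understood. Ricci flow on surfaces was settled by Hamilton and Chow \cite{Ham88,Chow}, and on orbifolds by Wu and Chow--Wu \cite{Wu,CW}. Yang-Mills flow on surfaces was settled by Daskalopoulos and R\aa de \cite{Das,Rade}. For the coupled system, Streets \cite{S21}, continuing \cite{S10}, described all solutions when $\Sigma$ is smooth and $K$ is a torus. There the behavior is determined by $\chi(\Sigma)$ and the Chern class of $P$. More recently, Garcia-Fernandez, Gonzalez Molina and Streets \cite{GGS} interpreted a family of flows containing \eqref{f:RYM} as a Hermitian-Yang-Mills flow, and proved convergence when the relevant holomorphic bundle admits a flat Hermitian metric. On orbifolds, steady solitons were constructed in \cite{S19}. They were made explicit and classified by Lu--Zhou \cite{LZ}, following Womack \cite{Wo}.

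Here we remove both hypotheses of \cite{S21}. The topology of $P$ then no longer predicts the behavior of the flow, and the Chern class is replaced by the number
\begin{equation}\label{f:m}
m=\inf_{B\in\cG^c\cdot A_0}\int_\Sigma|F_B|,
\end{equation}
where $\cG^c$ is the complex gauge group for the conformal structure of $g_0$. Throughout we write $F_A=\phi\,dV_g$ and $|F_A|=|\phi|\,dV_g$. We also let $V=\Vol(g_t)$ and $\chi=\chi(\Sigma)$. Finally we set $\cD=-\inf\cM\in[0,\infty]$, where $\cM$ is Donaldson's functional based at $A_0$ (see \S\ref{s:Don}). Recall that $\Sigma$ is \emph{good} if it is covered by a smooth surface. The bad orbifolds are the spheres $S^2(p,q)$ with two marked points of different orders $p,q\geq1$.

\begin{thm}\label{t:main}
Let $(g_t,A_t)$, $t\in[0,T)$, be the maximal solution of RYM flow with arbitrary smooth initial data $(g_0,A_0)$. The following hold, with all convergence in $C^\infty$.
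\begin{enumerate}
\item If $\chi<0$, then $T=\infty$ and $g_t/2t$ converges to the conformal metric of curvature $-1$.
\item If $\chi=0$, then $T=\infty$. Let $g_\Sigma$ be the flat conformal metric of unit area. If $m>0$, then $g_t/\sqrt{2t}\to m\,g_\Sigma$. If $m=0$, then $\cD<\infty$ and $g_t\to(V_0+\cD)g_\Sigma$.
\item If $\chi>0$ and $m=0$, then
\[
T=\frac{V_0+\cD}{4\pi\chi}<\infty,\qquad (T-t)|\phi|^2\to0.
\]
If $\Sigma$ is good, then $g_t/2(T-t)$ converges to a metric of curvature $1$ and $A_t$ converges to a flat connection. If $\Sigma$ is bad, then $g_t/(T-t)$ converges modulo diffeomorphisms to the shrinking Ricci soliton on $\Sigma$.
\item If $\chi>0$ and $m>0$, then $T=\infty$. If $\Sigma$ is good, then $(g_t,A_t)$ converges exponentially fast to a constant curvature metric of area $m^2/4\pi\chi$ and a Yang-Mills connection with $|\phi|=4\pi\chi/m$. If $\Sigma=S^2(p,q)$ is bad, then $\phi/|\phi|$ becomes parallel, and $(g_t,|\phi|)$ converges modulo diffeomorphisms to the steady soliton
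\begin{equation}\label{f:soliton}
g_\infty=\frac{m^2}{8\pi^2}\left(\frac{dx^2}{4x(1-x)\lambda(x)^2}+x(1-x)\,d\theta^2\right),\qquad |\phi_\infty|=\frac{8\pi}{m}\lambda(x),
\end{equation}
where $x\in[0,1]$, $\theta\in\mathbb R/2\pi\mathbb Z$, and $\lambda(x)=\frac{1-x}p+\frac xq$.
\end{enumerate}
In cases (1) and (2), $V\phi$ becomes parallel and $V|\phi|\to m$. If $\Sigma$ is smooth, then in all four cases $A_t$ converges modulo gauge to the limit of the Yang-Mills flow of $A_0$ for the limiting metric.
\end{thm}

\begin{rmk}
If $K$ is a torus, then $m=|\int_\Sigma F_{A_0}|$, and when $m=0$ one has $\cD=\frac12\int|df|^2$, where $A_0-*df$ is flat. So Theorem \ref{t:main} contains the four cases of \cite[Theorem 1.1]{S21}. The Gromov-Hausdorff statements there follow because the fibers have fixed size. In that setting the theorem also gives the precise growth of the metric in case (2), and it removes the diffeomorphisms in case (4).
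\end{rmk}

\begin{rmk}
Suppose $\Sigma$ is smooth, $K\subset U(r)$ is $U(r)$ or $SU(r)$, and $|\xi|^2=-\tr\xi^2$. The quantity $\int|F|$ decreases along Yang-Mills flow, so \cite{AtB,Das} give $m=2\pi(\sum\mu_j^2)^{1/2}$, where $(\mu_1,\dots,\mu_r)$ is the Harder-Narasimhan type of $\delb_{A_0}$. For example, on the trivial $SU(2)$ bundle over $S^2$, the operator $\delb_{A_0}$ defines a bundle $\mathcal O(d)\oplus\mathcal O(-d)$. The sphere shrinks to a round point if $d=0$, and it converges to a round sphere of area $\pi d^2$ if $d>0$.
\end{rmk}

\begin{rmk}
On a bad orbifold the Liouville energy used in \cite{S10,S21} is not bounded below. Our main tool in its place is the estimate
\[
\operatorname{Length}(\del\Omega)^2\geq a\int_\Omega|F_A|\int_{\Sigma\setminus\Omega}|F_A|,
\]
which holds along every solution with $a>0$ independent of time. The proof adapts the isoperimetric maximum principle of Hamilton \cite{Ham95} and Andrews--Bryan \cite{AnB}, with curvature in the role of area.
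\end{rmk}

The orbifold case has an application to complex surfaces. Given coprime positive integers $p,q$ and $0<|\gamma|<1$, let $M_{p,q,\gamma}$ be the quotient of $\mathbb C^2\setminus\{0\}$ by $(z_1,z_2)\mapsto(\gamma^pz_1,\gamma^qz_2)$. The elliptic curve $\mathbb C^*/\gamma^{\mathbb Z}$ acts on this Hopf surface with quotient $S^2(p,q)$.

\begin{cor}\label{c:Hopf}
For every invariant pluriclosed metric on $M_{p,q,\gamma}$, the pluriclosed flow exists on $[0,\infty)$. The associated Riemannian metrics converge in $C^\infty$, modulo diffeomorphisms, to a steady generalized Ricci soliton whose quotient metric is a multiple of \eqref{f:soliton}.
\end{cor}

\begin{rmk}
Pluriclosed flow on diagonal Hopf surfaces is expected to converge to the solitons of \cite{S19}, whose uniqueness is studied in \cite{ZZ}. For $p=q=1$ convergence is proved in \cite{S21}, and without symmetry in \cite{GJS}. For $p\neq q$ it was known for a class of cohomogeneity one metrics \cite{SU}. Corollary \ref{c:Hopf} allows an arbitrary metric on the base. We do not treat metrics without symmetry.
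\end{rmk}

In \S\ref{s:background} we collect evolution equations and regularity theory. In \S\ref{s:estimates} we prove the isoperimetric estimates and deduce that every solution has bounded geometry at the scale of its area. The limits are identified in \S\ref{s:convergence}.

\section{Background}\label{s:background}

\subsection{Setup}
All objects are smooth in the orbifold sense. Hodge theory and linear parabolic theory then hold with their usual proofs, as do short time existence and uniqueness for \eqref{f:RYM} \cite{S07,Young}. Constants $c,C>0$ may depend on the initial data, but not on time unless this is stated. Integrals without a specified measure are taken against $dV_{g_t}$.

Let $D=d_A$, let $R$ be the scalar curvature, and put
\[
S=R-|\phi|^2,\qquad Y=\int_\Sigma|\phi|^2,\qquad \cL=\del_t-\Delta-S.
\]
Since $F_A^2=|\phi|^2g$, the flow preserves the conformal class and takes the form
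\begin{equation}\label{f:flow}
\del_tg=-Sg,\qquad \del_tA=*D\phi.
\end{equation}
It follows that $\cL\phi=0$ and $V'=-4\pi\chi+Y$. For any function $\rho$ one has $\del_t(\rho\,dV)=(\Delta\rho+\cL\rho)\,dV$. We call a positive solution of $\cL\rho=0$ with $\int\rho=1$ a \emph{density}. Every smooth positive function of integral one is the initial value of a density.

We will use the normalized quantities
\[
\hat g=g/V,\qquad s=\int_0^t\frac{dt}V,\qquad W=VS-\int_\Sigma S,
\]
for which $\del_s\hat g=-W\hat g$. If $\Sigma$ is good, write $\hat g=e^vg_\Sigma$, where $g_\Sigma$ has constant curvature and unit area. Following \cite{S10,Struwe}, set
\[
\cE=\cE_L+Y,\qquad \cE_L=\int_\Sigma\left(\tfrac12|dv|^2+4\pi\chi v\right)dV_\Sigma.
\]
We have $\frac d{ds}\cE_L=-\int RW$ and $Y'=\int(S|\phi|^2-2|D\phi|^2)$. Hence
\begin{equation}\label{f:energy}
\frac{d\cE}{ds}=-\int_\Sigma\left(W^2+2|D(\sqrt V\phi)|^2_{\hat g}\right)d\hat V+Y(4\pi\chi-Y).
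\end{equation}

\subsection{An auxiliary Yang-Mills flow}

\begin{lemma}\label{l:linear}
Let $\DD_t$ be metric connections on a Euclidean or Hermitian bundle, with curvature $\Phi\,dV$. Suppose that $\del_t\DD=*\DD\Phi+\DD\Xi$ for a skew endomorphism $\Xi$.
\begin{enumerate}
\item For any density $\rho$, the supremum of $|\Psi|$, where $\Psi=\Phi/\rho$, is nonincreasing, and
\[
\frac d{dt}\int|\Psi|^2\rho=-2\int|\DD\Psi|^2\rho.
\]
\item The integral $\int|\Phi|$ is nonincreasing.
\item If $\del_t\sigma=-(i\Phi+\Xi)\sigma$ and $\sigma$ is initially holomorphic, then $\sigma$ stays holomorphic and $\sup|\sigma|$ is nonincreasing.
\end{enumerate}
Statements (1) and (2) also hold for $\phi$, with the norm given by $h$.
\end{lemma}

\begin{proof}
We have $\cL\Phi=[\Phi,\Xi]$, so
\[
(\del_t-\Delta-2\nabla\log\rho\cdot\nabla)|\Psi|^2=-2|\DD\Psi|^2.
\]
This gives (1). For (2), apply (1) from any given time, with a multiple of a density that approximates $|\Phi|$ from above. For (3), note that $*=i$ on $(0,1)$-forms. Thus $\del_t\delb_\DD=[\delb_\DD,i\Phi+\Xi]$, and holomorphicity is preserved. A holomorphic section satisfies $\Delta\sigma=-i\Phi\sigma$, and therefore $(\del_t-\Delta)|\sigma|^2=-2|\DD\sigma|^2$.
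\end{proof}

The next lemma is a real, two-dimensional form of the Hermitian-Yang-Mills interpretation in \cite{GGS}, which builds on \cite{GJS}. We verify it directly.

Choose local oriented orthonormal frames $e_1,e_2$ with $\del_te_j=\frac12Se_j$, and use them to identify the Euclidean bundles $\cV=T\Sigma\oplus\ad P$ at different times. For $a,b\in\cV$, let $a\wedge b$ be the endomorphism $z\mapsto\IP{a,z}b-\IP{b,z}a$. Put $J=e_1\wedge e_2$ and $\varphi=\phi/\sqrt2$, and define
\[
\DD_j=(\nabla\oplus D)_{e_j}+e_j\wedge\varphi,\qquad \Xi=\sum_ke_k\wedge D_k\varphi.
\]

\begin{lemma}\label{l:aux}
The curvature of $\DD$ is $\cS\,dV$, where
\[
\cS=-\tfrac12SJ+\sum_kJe_k\wedge D_k\varphi+\ad\phi.
\]
Moreover, $\del_t\DD=*\DD\cS+\DD\Xi$.
\end{lemma}

\begin{proof}
For $x,y\in T\Sigma$ and $a,b\in\ad P$ one has
\[
[x\wedge a,y\wedge b]=\IP{a,b}\,x\wedge y+\IP{x,y}\,a\wedge b.
\]
The Levi-Civita curvature is $-\frac12RJ\,dV$, and the formula for $\cS$ follows. Differentiating it gives
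\begin{equation}\label{f:DS}
\DD_j\cS=-\tfrac12S_jJ+\ad D_j\phi+\sum_kJe_k\wedge\left(D_jD_k\varphi+\tfrac12Sg_{jk}\varphi\right)+\sum_k[e_j\wedge\varphi,Je_k\wedge D_k\varphi].
\end{equation}
The last sum is block diagonal. For $j=2$ it equals
\[
\varphi\wedge D_1\varphi+\IP{\varphi,D_2\varphi}J=[e_1\wedge\varphi,\Xi].
\]
Using $[D_1,D_2]\phi=[\phi,\phi]=0$, we obtain
\[
(*\DD\cS+\DD\Xi)(e_1)=\DD_1\Xi-\DD_2\cS=\tfrac12S_2J-\ad D_2\phi+e_1\wedge\left(\Delta\varphi+\tfrac12S\varphi\right).
\]
On the other hand, in the moving frame $\del_t\nabla=-\frac12(*dS)J$ and $\del_tD=\ad(*D\phi)$. The dual coframe satisfies $\del_t(\varphi\,\theta^j)=(\Delta\varphi+\frac12S\varphi)\theta^j$. Hence $(\del_t\DD)(e_1)$ is given by the same expression. Since $e_1$ is arbitrary, the lemma follows.
\end{proof}

With the norm $|\cS|^2=-\frac12\tr\cS^2$ we have
\[
|\cS|^2=\tfrac14S^2+\tfrac12|D\phi|^2+|\ad\phi|^2.
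\]
Since $Y=4\pi\chi-\int S$, Lemma \ref{l:linear} shows that for any density $\rho$,
\begin{equation}\label{f:basic}
|\cS|+|\phi|\leq C\rho,\qquad Y+\int|R|\leq C.
\end{equation}
It also shows that $m_\infty=\lim_{t\to T}\int|\phi|$ exists.

\begin{lemma}\label{l:X}
Let $X$ be a holomorphic vector field. Suppose there is a section $\eta$ of $\ad P^c$ with
\[
\delb_{A_0}\eta=\iota_XF_{A_0},\qquad \int\IP{\eta,F_{A_0}}=0.
\]
Then $|X|_{g_t}\leq C$.
\end{lemma}

\begin{proof}
Here and below $\IP{\cdot,\cdot}$ is extended complex bilinearly. Let $\varepsilon=e_1-ie_2$. A section $\sigma=x\varepsilon+\eta'+y\bar\varepsilon$ of $\cV\otimes\mathbb C$ is holomorphic exactly when $x\varepsilon$ is holomorphic and
\[
D_{\bar\varepsilon}\eta'=-2x\varphi,\qquad \nabla_{\bar\varepsilon}(y\bar\varepsilon)=\IP{\varphi,\eta'}\bar\varepsilon.
\]
At $t=0$ take $x\varepsilon=X$. A constant multiple $\eta'$ of $\eta$ solves the first equation. The second says that $\delb$ of the $(1,0)$-form dual to $y\bar\varepsilon$ is a constant multiple of $\IP{\eta,F_{A_0}}$. It is solvable because this form has integral zero.

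Now evolve $\sigma$ as in Lemma \ref{l:linear}(3). We have
\[
i\cS+\Xi=-\tfrac i2SJ+i\ad\phi+\bar\varepsilon\wedge(D_1-iD_2)\varphi,
\]
so $\del_tx=-\frac12Sx$. Therefore $x\varepsilon=X$ at all times, and $|X|\leq|\sigma|\leq C$.
\end{proof}

\subsection{Donaldson's functional and holomorphic connections}\label{s:Don}
The group $\cG^c$ acts on connections by conjugating $\delb_A$. By \eqref{f:flow}, $A_t=a_t\cdot A_0$, where $\dot aa^{-1}=-i\phi$ and $a_0=1$. In particular $m\leq m_\infty$.

Donaldson's functional $\cM:\cG^c\to\mathbb R$ \cite{Don} (see \cite[\S6]{Tra} for general $K$) vanishes at $1$ and is invariant under left multiplication by the real gauge group. It satisfies
\[
\frac d{d\tau}\cM(a_\tau)=-\int_\Sigma\IP{\xi,F_{a_\tau\cdot A_0}}\qquad\text{whenever }\dot aa^{-1}=-i\xi,\quad \xi\in\Gamma(\ad P).
\]
It is convex along the paths $e^{-i\tau\xi}a$. Along the flow, $\cM(a_t)=-\int_0^tY\,dt$.

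\begin{lemma}\label{l:Don}
Given $b_0\in\cG^c$, let $B_t=b_t\cdot A_0$ solve Yang-Mills flow with respect to the metrics $g_t$. Then
\[
-C\int|F_{A_t}|\leq\cM(b_t)-\cM(a_t)\leq C\int|F_{B_t}|.
\]
In particular, if $m_\infty=0$, then $\int_0^TY\,dt=\cD$.
\end{lemma}

\begin{proof}
The curvature of $B_t$ is bounded on compact time intervals by Lemma \ref{l:linear}, so $B_t$ exists on $[0,T)$ as in \cite{Don}. In a faithful unitary representation, $k_t=b_ta_t^{-1}$ and $k_t^{-1}$ are holomorphic homomorphisms that evolve as in Lemma \ref{l:linear}(3). They are therefore bounded, so $k_t$ is a real gauge transformation times $e^{-i\xi_t}$ with $|\xi_t|\leq C$. Convexity now gives the two inequalities.

If $m_\infty=0$, the first inequality gives $\lim\cM(a_t)\leq\cM(b_0)$. Since $b_0$ is arbitrary, $\lim\cM(a_t)=-\cD$.
\end{proof}

By Serre duality, exactly one of the following holds (cf. \cite{At}):
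\begin{enumerate}
\item[(I)] $F_{A_0}=\delb_{A_0}\Ups_0$ for some $\Ups_0\in\Omega^{1,0}(\ad P^c)$. Equivalently, $P^c$ has a holomorphic connection.
\item[(II)] There is a holomorphic section $\zeta_0$ of $\ad P^c$ with $\int\IP{\zeta_0,F_{A_0}}\neq0$.
\end{enumerate}
Both conditions are inherited by finite covers. In case (I) there is a nonabelian version of the gradient estimate for the potential in \cite{S21}.

\begin{lemma}\label{l:dichotomy}
In case (I) there are forms $\Ups_t\in\Omega^{1,0}(\ad P^c)$ with
\begin{equation}\label{f:Ups}
(\del_t-\Delta)|\Ups|^2\leq-2|D\Ups|^2\leq-|\phi|^2.
\end{equation}
In case (II), $m_\infty>0$.
\end{lemma}

\begin{proof}
In case (I), the complex connection $A_0-\Ups_0$ is flat. Transform it by $a_t$ and call the result $A_t-\Ups_t$. Then $\Ups$ has type $(1,0)$, and
\[
\phi=i(D_1+iD_2)\Ups_1,\qquad \del_t\Ups=*D\phi-iD\phi+i[\Ups,\phi],
\]
where $\Ups_1=\Ups(e_1)$. In particular $|\phi|^2\leq2|D\Ups|^2$. The Ricci identity gives
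\begin{equation}\label{f:Weitz}
(D_1\mp iD_2)(D_1\pm iD_2)\Ups_1=\Delta\Ups_1\pm\left(i[\phi,\Ups_1]-\tfrac12R\Ups_1\right).
\end{equation}
With the upper signs this yields $\del_t\Ups=\Delta\Ups-\frac12R\Ups$. Hence
\[
(\del_t-\Delta)|\Ups|^2=-2|D\Ups|^2-|\phi|^2|\Ups|^2.
\]

In case (II), evolve $\zeta$ by $\del_t\zeta=-i[\phi,\zeta]=\Delta\zeta$. Then $\sup|\zeta|$ is nonincreasing, and
\[
\frac d{dt}\int\IP{\zeta,\phi}=2\int\IP{\Delta\zeta,\phi}=0.
\]
Therefore $m_\infty\geq|\int\IP{\zeta_0,F_{A_0}}|/\sup|\zeta_0|$.
\end{proof}

\subsection{Higher regularity}

\begin{prop}\label{p:reg}
Suppose $|\cS|+|\phi|^2\leq r^{-2}$ on $[t_0-r^2,t_0]$. Then at time $t_0$, for every $k$,
\[
r^{k+2}\left(|\nabla^kR|+|\DD^k\cS|\right)\leq C_k,\qquad r^k|D^k\sigma|\leq C_k\sup_{[t_0-r^2,t_0]}|\sigma|,
\]
where $\sigma$ is $\phi$ or a density. If $T<\infty$, then $|\cS|+|\phi|^2$ is unbounded.
\end{prop}

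\begin{proof}
These are the usual Bernstein estimates (cf. \cite{S07}). Scale $g$ and $h$ together so that $r=1$, and remove $\Xi$ by a gauge transformation of $\cV$. Then
\[
(\del_t-\Delta)\DD^k\cS=\sum_{j+l=k}\left(\DD^j\cS+\nabla^jS+\nabla^jR\right)*\DD^l\cS.
\]
Both $S$ and $D\phi$ are components of $\cS$, and $\DD$ differs from $\nabla\oplus D$ by a term linear in $\phi$. So once $\DD^j\cS$ is bounded for $j<k$, the derivatives $D^j\phi$ are bounded for $j\leq k$, and
\[
|\nabla^kS|+|\nabla^kR|\leq C(1+|\DD^k\cS|).
\]
Thus the standard induction applies. The estimate for $\sigma$ follows in the same way from the linear equation $\cL\sigma=0$. Finally, these bounds and \eqref{f:flow} give a smooth limit at a finite time $T$, from which the flow continues.
\end{proof}

\begin{defn}
A solution has \emph{bounded geometry} if
\[
V(|\cS|+|\phi|^2)\leq C,\qquad \diam(g_t)^2\leq CV,\qquad s\to\infty\text{ as }t\to T.
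\]
\end{defn}

For such a solution $|\del_s\log V|\leq C$ by \eqref{f:basic}. Proposition \ref{p:reg} then bounds all $\hat g$-derivatives of $VR$, $V\cS$ and $\sqrt V\phi$. By orbifold Cheeger-Gromov compactness \cite{KL}, the metrics $\hat g$ are precompact in $C^\infty$ modulo diffeomorphisms. The parabolic Harnack inequality shows that every density satisfies $c\leq V\rho\leq C$. The derivatives of $V\rho$ and $V\phi$ are then bounded as well.

We will repeatedly use the following consequence of interpolation. If a smooth expression in these quantities lies in $L^2(d\hat V\,ds)$, then it tends to zero with all derivatives. The convergence is exponential in $s$ if the tail of the integral decays exponentially.

\section{A priori estimates}\label{s:estimates}

\subsection{Isoperimetric estimates}
Let $L=L_t(\Omega)$ denote the perimeter of a set $\Omega\subset\Sigma$. Given a smooth positive function $\varrho$ on $\Sigma\times[0,T)$, put
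\[
n_+=\int_\Omega\varrho,\qquad n_-=\int_{\Sigma\setminus\Omega}\varrho.
\]

\begin{lemma}\label{l:iso}
Let $Z=I(n_+,n_-)-L^2$, where $I$ is smooth with partial derivatives $I_\pm$. Suppose that at some time $\Omega$ has $L>0$ and maximizes $Z$ among all sets that differ from $\Omega$ by a set of small area. Then $\gamma=\del\Omega$ is a finite disjoint union of smooth closed curves which avoid the cone points, and its geodesic curvature satisfies
\[
2L\kappa=(I_+-I_-)\varrho.
\]
If $I=an_+n_-+bn_+$ with constants $a,b\geq0$, then at that time, with $\Omega$ held fixed,
\begin{equation}\label{f:Zev}
\del_tZ\leq L\int_\gamma\left(2a\varrho^2-|\phi|^2\right)+I_+\int_\Omega\cL\varrho+I_-\int_{\Sigma\setminus\Omega}\cL\varrho.
\end{equation}
\end{lemma}

\begin{proof}
Maximality and $L>0$ give a constant $\Lambda$ such that
\[
L(\Omega)\leq L(\Omega')+\Lambda\Vol(\Omega\triangle\Omega')
\]
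whenever $\Omega'$ differs from $\Omega$ inside a small ball. In a uniformizing chart at a cone point, the lift of $\Omega$ satisfies this inequality for invariant competitors. It then satisfies it for all competitors: average the characteristic function of a competitor over the isotropy group, and apply the coarea formula to the invariant superlevel sets.

By the regularity theory for almost minimizers of perimeter \cite{Mag}, the boundary is a $C^{1,\alpha}$ curve in every chart. It misses the cone points, because no half-plane is invariant under a nontrivial rotation. The first variation gives the equation for $\kappa$, and hence smoothness.

Now move $\gamma$ a distance $r$ along its outer normal $\nu$, and let $\square=\del_t-\del_r^2$ at $r=0$. We have
\begin{gather*}
\del_rL=\int_\gamma\kappa,\qquad \del_r^2L=-\frac12\int_\gamma R,\qquad \del_tL=-\frac12\int_\gamma S,\\
\del_rn_+=\int_\gamma\varrho,\qquad \del_r^2n_+=\int_\gamma(\del_\nu\varrho+\kappa\varrho),\qquad \del_tn_+=\int_\gamma\del_\nu\varrho+\int_\Omega\cL\varrho.
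\end{gather*}
The same formulas hold for $n_-$ with the boundary terms negated. Using the equation for $\kappa$, we find
\begin{align*}
\square L^2&=L\int_\gamma|\phi|^2-2\Big(\int_\gamma\kappa\Big)^2,\\
\square I&=-2L\int_\gamma\kappa^2+2a\Big(\int_\gamma\varrho\Big)^2+I_+\int_\Omega\cL\varrho+I_-\int_{\Sigma\setminus\Omega}\cL\varrho.
\end{align*}
Since $\del_r^2Z\leq0$, we have $\del_tZ\leq\square Z$. Two applications of the Cauchy-Schwarz inequality give \eqref{f:Zev}.
\end{proof}

\begin{prop}\label{p:flux}
There is $a>0$ such that, for all $t\in[0,T)$ and all $\Omega$,
\[
L_t(\Omega)^2\geq a\int_\Omega|\phi|\int_{\Sigma\setminus\Omega}|\phi|.
\]
\end{prop}

\begin{proof}
Take $\varrho=(|\phi|^2+\epsilon^2)^{1/2}$ with $\epsilon\leq1$, and let $Z=an_+n_--L^2$. Fix a compact time interval, on which constants may depend. Since $\cL\phi=0$, we have $\cL\varrho\leq-S\epsilon^2/\varrho\leq C\epsilon$.

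The maximum $Z_{\max}(t)$ over all sets is attained, by compactness for sets of finite perimeter. It is nonnegative and Lipschitz in $t$. By the isoperimetric inequality for $g_0$, we can choose $a\leq\frac12$, independently of $\epsilon$ and of the interval, so that $Z_{\max}(0)=0$.

If $Z_{\max}(t)>0$, then a maximizer has $0<L\leq C$, and \eqref{f:Zev} gives $\del_tZ\leq C\epsilon$. The same bound follows for the upper left derivative of $Z_{\max}$. Hence $Z_{\max}(t)\leq C\epsilon t$, and we let $\epsilon\to0$.
\end{proof}

The next estimate shows that curvature stays bounded unless a short curve cuts $\Sigma$ into two substantial pieces.

\begin{prop}\label{p:density}
Let $\rho$ be a density, and let $\nu_t$ be probability measures given by a continuous function on $\Sigma\times[0,T)$ times $dV$. Suppose that for some $\ell\in(0,1]$ and all $t\leq t_1$,
\begin{equation}\label{f:neck}
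\tfrac13\leq\nu_t(\Omega)\leq\tfrac23\quad\Longrightarrow\quad L_t(\Omega)\geq\ell.
\end{equation}
Then there is $c>0$, depending only on $g$, $\rho$ and $\nu$ at time $0$, such that for $t\leq t_1$,
\begin{equation}\label{f:isorho}
L_t(\Omega)^2\geq c\ell^2\int_\Omega\rho\qquad\text{whenever }\nu_t(\Omega)\leq\tfrac12.
\end{equation}
In particular $\rho\leq4\pi/c\ell^2$.
\end{prop}

\begin{proof}
Take $\varrho=\rho$, and maximize $Z=c\ell^2n_+-L^2$ over sets with $\nu_t(\Omega)\leq\frac12$. By the isoperimetric inequality for $g_0$, we can choose $c\leq1$ so that $Z_{\max}(0)=0$.

If $Z_{\max}(t)>0$, then a maximizer has $0<L<\ell$, so $\nu_t(\Omega)<\frac13$ by \eqref{f:neck}. The constraint is therefore inactive, and $\Omega$ remains admissible at nearby times. It follows that $Z_{\max}$ is Lipschitz. By \eqref{f:Zev} with $a=0$, it is nonincreasing where it is positive. Hence $Z_{\max}\equiv0$. The pointwise bound follows by applying \eqref{f:isorho} to small discs around regular points.
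\end{proof}

\subsection{The case \texorpdfstring{$\chi\leq0$}{of nonpositive Euler characteristic}}

\begin{prop}\label{p:bg1}
If $\chi\leq0$, then $T=\infty$, the solution has bounded geometry, and $v$ is uniformly bounded.
\end{prop}

\begin{proof}
Write $g=e^ug_\Sigma$. Then
\begin{equation}\label{f:u}
(\del_t-\Delta)u=-4\pi\chi e^{-u}+|\phi|^2\geq0,
\end{equation}
so $g_t\geq cg_0$. Thus \eqref{f:neck} holds with $\nu_t=dV_{g_0}/V_0$ and a fixed $\ell$. Proposition \ref{p:density}, \eqref{f:basic} and Proposition \ref{p:reg} give $T=\infty$. Since $0\leq V'\leq C$, we also have $s\to\infty$.

Jensen's inequality gives $\int v\,dV_\Sigma\leq0$, so every term of $\cE$ is nonnegative. With norms taken in $\hat g$, \eqref{f:energy} yields
\begin{equation}\label{f:diss}
\|dv\|_2\leq C,\qquad \int_0^\infty\left(\|W\|_2^2+\|D(\sqrt V\phi)\|_2^2\right)ds<\infty.
\end{equation}
By the Moser-Trudinger inequality, $e^{|v|}$ is bounded in every $L^k(g_\Sigma)$ with $k<\infty$. H\"older's inequality and the Sobolev inequality of $g_\Sigma$ then give, as in \cite{S21},
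\begin{equation}\label{f:Sob}
\|f\|_k\leq C_k(\|df\|_2+\|f\|_1)\qquad\text{for all }k<\infty.
\end{equation}

Let $\rho$ be a density and $\hat\rho=V\rho$, so that $\del_s\hat\rho=\hat\Delta\hat\rho+W\hat\rho$ and $\|\hat\rho\|_1=1$. Put $y=\|\hat\rho\|_2^2\geq1$ and $H=1+\|d\hat\rho\|_2$. Then
\begin{equation}\label{f:y}
\frac{dy}{ds}=-2\|d\hat\rho\|_2^2+\int W\hat\rho^2\,d\hat V,
\end{equation}
and $\|W\|_2^2\leq Cy$ by \eqref{f:basic}. Interpolating with \eqref{f:Sob} for $k=4$ and $k=12$ gives
\[
y^{3/2}\leq CH^2,\qquad \|\hat\rho\|_4^2\leq Cy^{2/5}H^{6/5}.
\]
Therefore
\[
\int W\hat\rho^2\,d\hat V\leq\tfrac12H^2+C\|W\|_2^{5/2}y\leq\tfrac12H^2+C\|W\|_2^2\,y^{5/4}.
\]
It follows that $z=y^{-1/4}$ satisfies
\[
\frac{dz}{ds}\geq\frac cz-C-C\|W\|_2^2.
\]
So there is $z_0>0$ with $dz/ds\geq1-C\|W\|_2^2$ whenever $z\leq z_0$. By \eqref{f:diss}, $z\geq z_0/2$ for all large $s$. Hence $y$ and $\|W\|_2$ are bounded.

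Moser iteration, using \eqref{f:Sob} with $k=6$, now gives $\hat\rho\leq C$. Since $V\geq V_0$, \eqref{f:basic} gives $V(|\cS|+|\phi|^2)\leq C$. Finally,
\[
\Delta_\Sigma v=4\pi\chi-VRe^v
\]
is bounded in $L^2(g_\Sigma)$. This bounds $v$, and hence the diameter of $\hat g$.
\end{proof}

\subsection{The case \texorpdfstring{$\chi>0$}{of positive Euler characteristic} with a holomorphic connection}
Assume $\chi>0$ and (I). Let $\beta$ solve
\[
(\del_t-\Delta)\beta=|\phi|^2,\qquad R+\Delta\beta=4\pi\chi/V_0\ \text{ at }t=0.
\]
The function $\beta$ is a supersolution of the heat equation, and $\beta+|\Ups|^2$ is a subsolution by \eqref{f:Ups}. Hence $|\beta|\leq C$.

\begin{lemma}\label{l:convex}
The metrics $\bar g=e^{-\beta}g$ have positive curvature, and their areas satisfy $-C\leq\bar V'\leq-c$. In particular $T<\infty$.
\end{lemma}

\begin{proof}
Let $\varrho=R+\Delta\beta$. Then $\bar R\,d\bar V=\varrho\,dV$ and $\del_t\bar g=-\varrho\bar g$. It follows that $\del_t(\varrho\,dV)=\Delta\varrho\,dV$. Thus $\varrho/4\pi\chi$ is a density, and $\bar V'=-\int e^{-\beta}\varrho$.
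\end{proof}

To control the diameter we use Perelman's entropy \cite{Per}, as adapted to RYM flow in \cite{S21}. Let $\tau'=-1$, and let $u=e^{-f}/4\pi\tau$ be a solution of unit mass of the conjugate heat equation $\del_t(u\,dV)=-\Delta u\,dV$. Set
\[
\mathcal F=\int\left(|\nabla f|^2+R-\tfrac12|\phi|^2\right)u,\qquad \cW=\tau\mathcal F+\int(f-2)u.
\]
The gradient formula for RYM flow \cite{S07,Young} reads
\[
\mathcal F'=\int\left(2|\nabla^2f+\tfrac12Sg|^2+|D\phi-df\otimes\phi|^2\right)u.
\]
Also, $\frac d{dt}\int u\log u=\int(S+|\nabla f|^2)u$ and $\frac d{dt}\int\beta u=\int|\phi|^2u$. Combining these gives
\begin{equation}\label{f:entropy}
\frac d{dt}\Big(\cW+\frac12\int\beta u\Big)=\tau\int\Big(2\big|\nabla^2f+\tfrac12(S-\tau^{-1})g\big|^2+|D\phi-df\otimes\phi|^2\Big)u.
\end{equation}

\begin{prop}\label{p:bg2}
If $\chi>0$ and (I) holds, then the solution has bounded geometry and $c(T-t)\leq V\leq C(T-t)$.
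\end{prop}

\begin{proof}
By \eqref{f:entropy} and the logarithmic Sobolev inequality for $g_0$, we have at all times
\begin{equation}\label{f:logSob}
\tau\int\left(4|\nabla\xi|^2+R\xi^2\right)-\int\xi^2\log\xi^2-\log\tau\geq-C
\end{equation}
whenever $0<\tau\leq1$ and $\int\xi^2=1$. We claim that there is $\epsilon>0$ such that every ball of radius $r\leq1$ satisfies
\begin{equation}\label{f:balls}
r^{-2}\Vol(B_r)+\int_{B_r}|R|\geq\epsilon.
\end{equation}
Suppose this fails for a small $\epsilon$. After halving $r$ finitely many times, we may assume that
\[
\Vol(B_r)\leq\epsilon r^2,\qquad \Vol(B_{r/2})\geq\epsilon r^2/4,\qquad \int_{B_r}|R|\leq\epsilon.
\]
Take $\tau=r^2$, and let $\xi$ be the normalized linear cutoff between $B_{r/2}$ and $B_r$. The left side of \eqref{f:logSob} is then at most $68+\log\epsilon$, which is impossible for small $\epsilon$. This proves the claim.

As in \cite{Top}, this bounds the diameter $d$. For any $N$, a geodesic of length $d$ carries $N$ disjoint balls of radius $r=\min(1,d/2N)$. Summing \eqref{f:balls} gives
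\[
N\epsilon\leq r^{-2}V+\int|R|.
\]
Both $V$ and $\int|R|$ are bounded. For a large fixed $N$ we therefore get $r^2\leq2V/N\epsilon<1$, and hence $d^2\leq CV$.

A closed surface or orbifold of nonnegative curvature satisfies
\[
L(\Omega)\geq\frac c{\diam}\min\big(\Vol\Omega,\Vol(\Sigma\setminus\Omega)\big)
\]
with a universal constant $c$; see \cite{CM} for a version that covers orbifolds. We apply this to $\bar g$, which is uniformly equivalent to $g$. Since $\bar V$ is decreasing, \eqref{f:neck} holds on $[0,t_1]$ with $\nu_t=dV/V$ and $\ell^2=c\bar V(t_1)$. Proposition \ref{p:density} and \eqref{f:basic} then give $V|\cS|\leq C$.

In particular $|D\phi|\leq C/V$. Since $\min|\phi|^2\leq Y/V$ and $d^2\leq CV$, it follows that $V|\phi|^2\leq C$. Proposition \ref{p:reg} now forces $\bar V\to0$ as $t\to T$. Lemma \ref{l:convex} gives the bounds on $V$, and these imply $s\to\infty$.
\end{proof}

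\subsection{The case \texorpdfstring{$\chi>0$}{of positive Euler characteristic} without a holomorphic connection}
Assume $\chi>0$ and (II). Our aim is to prove bounded geometry, for which we may pass to the universal orbifold cover. So we assume that $\Sigma=S^2(p,q)$ with $p,q$ coprime, allowing $p=q=1$. We identify the underlying Riemann surface with $\mathbb{CP}^1$ so that $0$ and $\infty$ have orders $p$ and $q$. Fix a density $\rho$.

\begin{lemma}\label{l:noncollapse}
We have $T=\infty$ and $|\cS|+|\phi|+|R|\leq C\rho\leq C$. Every unit ball has area at least $c$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:dichotomy}, $m_\infty>0$. Proposition \ref{p:flux} then gives \eqref{f:neck} with $\nu_t=|\phi|\,dV/\int|\phi|$ and a fixed $\ell$. The curvature bounds and $T=\infty$ follow from Propositions \ref{p:density} and \ref{p:reg}. Since $\int\rho=1$, we also get $V\geq c$.

Fix a time, let $\alpha=\Vol\Omega$, and consider
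\[
Z=\delta j(\alpha)-L^2,\qquad j(\alpha)=\tanh\frac{\alpha(V-\alpha)}V.
\]
Suppose that $Z$ has a positive maximum. A maximizer has $0<L^2<\delta$. Lemma \ref{l:iso} gives $2L\kappa=\delta j'$, so $\int_\gamma|\kappa|\leq\delta/2$.

A component of $\gamma$ divides $\Sigma$ into two discs. One of them, say $\Omega_0$, has $\nu_t(\Omega_0)\leq\frac12$. By \eqref{f:isorho},
\[
\int_{\Omega_0}|R|\leq C\int_{\Omega_0}\rho\leq C\delta.
\]
The Gauss-Bonnet theorem gives $|\chi(\Omega_0)|\leq C\delta$. However, $\chi(\Omega_0)$ is one of the numbers $1$, $\frac1p$, $\frac1q$, $\frac1p+\frac1q-1$. None of these vanishes, because $p$ and $q$ are coprime.

Hence $Z\leq0$ for a small $\delta$ independent of time. This gives $L^2\geq c\min(\alpha,V-\alpha,1)$ for all $\Omega$. Applying this to balls and integrating in the radius gives the area bound.
\end{proof}

\begin{lemma}\label{l:limits}
Let $t_i\to\infty$, and suppose $|\phi|(x_i,t_i)\geq\epsilon>0$. Then a subsequence of $(\Sigma,g_{t_i},x_i,|\phi|)$ converges smoothly to a complete pointed orbifold with a positive function $w=e^f$ satisfying
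\begin{equation}\label{f:steady}
\nabla^2f+\tfrac12(R-w^2)g=0.
\end{equation}
If the limit is noncompact, then it is a plane with one marked point, of some order $n\geq1$, and $\int w^2<4\pi/n$.
\end{lemma}

\begin{proof}
A limit exists by Lemma \ref{l:noncollapse}, Proposition \ref{p:reg} and \cite{KL}. We have $\rho(x_i,t_i)\geq c\epsilon$, and all derivatives of $\rho$ are bounded. By the Harnack inequality, $\rho\geq c(r)$ on $B(x_i,r)\times[t_i,t_i+1]$ for every $r$.

Put $\psi=\phi/\rho$ and $\Psi=\cS/\rho$. Lemma \ref{l:linear}(1) gives
\[
\int_0^\infty\int\left(|D\psi|^2+|\DD\Psi|^2\right)\rho\,dt<\infty.
\]
So $D\psi$ and $\DD\Psi$ tend to zero smoothly on these balls. In particular, $|\psi|$ tends to a positive constant. By \eqref{f:DS}, the off-diagonal part of $\DD_j\Psi$ is
\[
\frac1{\sqrt2}\sum_kJe_k\wedge\Big(\big(\nabla_j\nabla_k\log\rho+\tfrac12Sg_{jk}\big)\psi+\nabla_k\log\rho\,D_j\psi+D_jD_k\psi\Big).
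\]
Passing to the limit proves \eqref{f:steady}.

The remaining analysis is close to \cite{Wo,LZ}. By \eqref{f:steady}, $J\nabla f$ is a Killing field. If $f$ is nonconstant and attains its maximum, then the metric is rotationally symmetric about the maximum point. If that point has order $n$, then
\begin{equation}\label{f:rot}
g=dr^2+b(r)^2d\theta^2,\qquad b'(0)=1/n,\qquad f'=-kb,\quad k>0.
\end{equation}
Suppose the limit is noncompact. The function $w$ is integrable with bounded gradient, and unit balls have area at least $c$. Hence $w\to0$ at infinity, and \eqref{f:rot} holds on $0\leq r<\infty$. The trace of \eqref{f:steady} gives
\[
\int_{B_r}w^2=\int_{B_r}(R+\Delta f)=4\pi\Big(\frac1n-b'(r)\Big)-2\pi kb(r)^2.
\]
The left side is nonnegative, so $b$ is bounded. The area bound for unit balls gives $b_\infty=\limsup b>0$. Choosing radii $r\to\infty$ along which $b\to b_\infty$ and $b'\to0$, we obtain $\int w^2=4\pi/n-2\pi kb_\infty^2$.
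\end{proof}

\begin{lemma}\label{l:width}
The circles $|z|=\mathrm{const}$ in $\mathbb{CP}^1$ have $g_t$-length at most a constant $\Lambda$.
\end{lemma}

\begin{proof}
It suffices to verify the hypotheses of Lemma \ref{l:X} for $X=z\del_z$. By Serre duality, $\delb_{A_0}\eta=\iota_XF_{A_0}$ is solvable provided that
\[
\int\IP{\vartheta(X),F_{A_0}}=0
\]
for every holomorphic $\vartheta\in\Omega^{1,0}(\ad P^c)$.

The section $\vartheta(X)$ is holomorphic and vanishes at $z=0$. Its central component is therefore zero. Also, $N=\ad\vartheta(X)$ has constant characteristic polynomial, so it is nilpotent. On each simple ideal $h$ is a multiple of the Killing form. It is thus enough to show that $\int\tr(NF)=0$ for a nilpotent holomorphic endomorphism $N$ of a holomorphic vector bundle.

This is an observation of Atiyah \cite{At}. The integral does not depend on the choice of a connection compatible with $\delb$. For a connection preserving the subbundles generated by the kernels of the powers of $N$, the integrand vanishes.

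So $\eta$ exists. Adding to it a multiple of the section $\zeta_0$ from (II), we arrange that $\int\IP{\eta,F_{A_0}}=0$.
\end{proof}

\begin{prop}\label{p:bg3}
If $\chi>0$ and (II) holds, then $T=\infty$, $c\leq V\leq C$, and the solution has bounded geometry.
\end{prop}

\begin{proof}
By Lemma \ref{l:noncollapse}, it suffices to bound $V$ from above. If $V$ is unbounded, there are times $t_i\to\infty$ with $V(t_i)\to\infty$ and $V'(t_i)\geq0$. The second condition says that
\begin{equation}\label{f:Ybig}
Y(t_i)\geq\frac{4\pi}p+\frac{4\pi}q.
\end{equation}
All pointed limits along these times are noncompact.

We claim that points $x_i$ with $|\phi|(x_i,t_i)\geq\epsilon$ stay at bounded distance from $\{0,\infty\}$. Otherwise, along a subsequence, Lemma \ref{l:limits} shows that $B(x_i,\Lambda)$ lies in an embedded disc which avoids both poles. By Lemma \ref{l:width}, this disc contains the circle $|z|=|z(x_i)|$. That is impossible, since the circle is not contractible in $\mathbb C^*$.

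Thus, given $\epsilon$, we have $|\phi|\leq\epsilon$ outside balls of a fixed radius about the poles. That region contributes at most $\epsilon\int|\phi|\leq C\epsilon$ to $Y(t_i)$.

Pass to a subsequence along which the pointed limits at both poles exist. In the limit at $0$, either $|\phi|$ tends to zero or Lemma \ref{l:limits} applies with $n\geq p$. In both cases the limit of $|\phi|^2$ has integral strictly less than $4\pi/p$. The same argument at $\infty$ gives an integral strictly less than $4\pi/q$. For small $\epsilon$, this contradicts \eqref{f:Ybig}.
\end{proof}

\section{Global existence and convergence}\label{s:convergence}

By Propositions \ref{p:bg1}, \ref{p:bg2} and \ref{p:bg3}, every solution has bounded geometry. We first use this to identify $m_\infty$.

\begin{prop}\label{p:mass}
We have $m_\infty=m$. For every density $\rho$, the section $\psi=\phi/\rho$ satisfies $|\psi|\to m$, and $D\psi\to0$ smoothly with respect to $\hat g$.
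\end{prop}

\begin{proof}
By Lemma \ref{l:linear}(1), $|D\psi|_{\hat g}\in L^2(d\hat V\,ds)$, so $D\psi\to0$. Since $\int|\psi|\rho\to m_\infty$, it follows that $|\psi|\to m_\infty$ uniformly.

Now let $B_t$ be as in Lemma \ref{l:Don}, with curvature $\phi_B\,dV$, and let $m'>\int|F_{B_0}|$. Choose a density $\rho$ with $|\phi_B|\leq m'\rho$ at $t=0$. This inequality persists by Lemma \ref{l:linear}. Lemma \ref{l:Don} gives
\[
\int_0^t\int_\Sigma\left(|\psi|^2-m'^2\right)\rho^2\,dV\,dt\leq\int_0^t\int_\Sigma\left(|\phi|^2-|\phi_B|^2\right)dV\,dt\leq C.
\]
On the other hand, $\int_0^t\int\rho^2\,dt\geq\int_0^tdt/V=s\to\infty$. Hence $m_\infty\leq m'$. Taking the infimum over $m'$ and $B_0$ gives $m_\infty\leq m$, and the reverse inequality was noted in \S\ref{s:Don}.
\end{proof}

\subsection{The case \texorpdfstring{$\chi\leq0$}{of nonpositive Euler characteristic}}

\begin{prop}\label{p:conv1}
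Statements (1) and (2) of Theorem \ref{t:main} hold. In these cases $V\phi$ becomes parallel and $V|\phi|\to m$.
\end{prop}

\begin{proof}
By \eqref{f:diss}, $W$ and $D(\sqrt V\phi)$ tend to zero smoothly. The scalar curvature of $\hat g$ is
\begin{equation}\label{f:Rhat}
VR=4\pi\chi+W+V|\phi|^2-Y,
\end{equation}
so it tends to the constant $4\pi\chi$. Since $v$ is bounded, elliptic regularity bounds it in every $C^k$. Uniqueness of $g_\Sigma$ then gives $\hat g\to g_\Sigma$ smoothly.

By \eqref{f:y} and the Poincar\'e inequality, $dy/ds\leq-c(y-1)+o(1)$. Hence $V\rho\to1$. Proposition \ref{p:mass} now gives the claims about $V\phi$, and therefore
\[
V'=-4\pi\chi+\frac{m^2+o(1)}V.
\]
If $\chi<0$, this gives $V/t\to-4\pi\chi$, which proves (1). If $\chi=0$, it gives $V^2/2t\to m^2$, which proves (2) for $m>0$.

Finally, suppose $\chi=m=0$. Then (I) holds, by Lemma \ref{l:dichotomy} and Proposition \ref{p:mass}. By \eqref{f:u} and \eqref{f:Ups}, the function $u+|\Ups|^2$ is a subsolution of the heat equation, so $V$ is bounded. Lemma \ref{l:Don} gives $\lim V=V_0+\int_0^\infty Y\,dt=V_0+\cD$.
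\end{proof}

\subsection{The case \texorpdfstring{$\chi>0$}{of positive Euler characteristic} with a holomorphic connection}

\begin{prop}\label{p:conv2}
If $\chi>0$ and (I) holds, then $m=0$ and the conclusions of Theorem \ref{t:main}(3) hold.
\end{prop}

\begin{proof}
Since $\int|\phi|\leq\sqrt{VY}\to0$, we have $m=m_\infty=0$. Integrating $V'=-4\pi\chi+Y$ and using Lemma \ref{l:Don} gives the formula for $T$.

Let $u$ be a positive solution of unit mass of the conjugate heat equation on $[0,T)$, obtained as a limit of solutions whose terminal times tend to $T$. Take $\tau=T-t$. By bounded geometry and the Harnack inequality, $f$ and its $\hat g$-derivatives are bounded. In particular $\cW$ is bounded.

Thus the right side of \eqref{f:entropy} is integrable in time, and so is $\int|\phi|^2u=\frac d{dt}\int\beta u$. It follows that
\[
\sqrt V\phi\to0,\qquad \nabla^2f+\tfrac12(R-\tau^{-1})g\to0
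\]
smoothly with respect to $\hat g$. Every subsequential limit of $g/\tau$ is therefore a gradient shrinking soliton, $\Rc+\nabla^2f=\frac12g$. Such a metric on $\Sigma$ is unique up to isometry, and it has constant curvature when $\Sigma$ is good \cite{Ham88,Wu}. This proves convergence modulo diffeomorphisms.

It remains to remove the diffeomorphisms when $\Sigma$ is good. We lift to $\Sigma=S^2$, where $VR\to8\pi$, $W\to0$ and $V|\phi|\to0$. The lower signs in \eqref{f:Weitz} give
\[
\int|D\Ups|^2\geq\int\left(\tfrac12R-C|\phi|\right)|\Ups|^2.
\]
Together with \eqref{f:Ups}, this shows that $Q=\int|\Ups|_g^2\,d\hat V$ satisfies $dQ/ds\leq-cQ-cY$ for large $s$. Hence $\int_s^\infty Y\,ds\leq Ce^{-cs}$, and $\sqrt V\phi$ decays exponentially with all derivatives.

On conformal metrics of unit area, $\cE_L$ is M\"obius invariant, nonnegative, and zero on round metrics \cite{Ono}. Its Hessian at $g_\Sigma$ is $-\Delta_\Sigma-8\pi$ on functions of mean zero. The kernel consists of the first spherical harmonics, which are tangent to the M\"obius orbit. By Taylor's theorem on a transversal to this orbit, $\cE_L\leq C\|VR-8\pi\|^2_{L^2(\hat g)}$ for large $s$.

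Now \eqref{f:energy} and \eqref{f:Rhat} give $d\cE/ds\leq-c\cE+Ce^{-cs}$. So $\cE$ decays exponentially, and by \eqref{f:energy} so does $W$. Since $\del_s\hat g=-W\hat g$ and $\del_sA=V{*D\phi}$, both $\hat g$ and $A$ converge smoothly. The limiting connection is flat, and $V/(T-t)\to4\pi\chi$ gives the stated normalization.
\end{proof}

\subsection{The case \texorpdfstring{$\chi>0$}{of positive Euler characteristic} without a holomorphic connection}

\begin{prop}\label{p:conv3}
If $\chi>0$ and (II) holds, then $m>0$ and the conclusions of Theorem \ref{t:main}(4) hold.
\end{prop}

\begin{proof}
By Lemma \ref{l:dichotomy} and Proposition \ref{p:mass}, $m>0$ and $\phi/|\phi|$ becomes parallel. By Proposition \ref{p:bg3} and the proof of Lemma \ref{l:limits}, every sequence of times tending to infinity has a subsequence along which $(g,|\phi|)$ converges, modulo diffeomorphisms, to a solution of \eqref{f:steady} on $\Sigma$ with $\int w=m$. We show that this solution is unique up to isometry.

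If $w$ is constant, then $R=w^2$ and $\Sigma$ is good. The relations $wV=m$ and $RV=4\pi\chi$ give $V=m^2/4\pi\chi$ and $w=4\pi\chi/m$.

If $w$ is not constant, then \eqref{f:rot} holds on an interval at whose ends $b$ vanishes, and $\Sigma=S^2(p,q)$. Introduce the coordinate $x=m^{-1}\int_{B_r}w\in[0,1]$, so that $x'=2\pi wb/m$. Since $w'=-kwb$, the function $w$ is affine in $x$. Equation \eqref{f:steady} reads $b''+kbb'+\frac12w^2b=0$, or equivalently
\[
(b'/w)'=-\frac m{4\pi}x'.
\]
We also have $d(b^2)/dx=mb'/\pi w$, and $b$ vanishes at $x=0,1$. Hence
\[
\frac{b'}w=\frac m{4\pi}\Big(\frac12-x\Big),\qquad b^2=\frac{m^2}{8\pi^2}\,x(1-x).
\]
The endpoint conditions $b'=1/p$ and $b'=-1/q$ give $w=8\pi\lambda(x)/m$. Substituting $dr=m\,dx/2\pi wb$ yields \eqref{f:soliton}. Since $w$ is nonconstant, $p\neq q$. Thus the two possibilities correspond to good and bad $\Sigma$, and convergence modulo diffeomorphisms follows.

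Now suppose that $\Sigma$ is good, and lift to $S^2$. In the limit $S=0$ and $\rho$ is constant, so $S\to0$ and $D\phi\to0$. By Lemma \ref{l:linear}, both
\[
E=\int|\cS|^2\rho^{-1}\qquad\text{and}\qquad E_0=\int|\ad\phi|^2\rho^{-1}
\]
are nonincreasing. Their difference tends to zero, so they have a common limit $E_\infty$. Therefore
\begin{equation}\label{f:gap}
c\int\left(S^2+|D\phi|^2\right)\leq E-E_0\leq E-E_\infty.
\end{equation}

The quantity $E$ is the Yang-Mills energy of $\DD$ for the area form $\rho\,dV$. By Moser's theorem, we may pull back by diffeomorphisms so that this area form is fixed and the metrics are bounded in $C^\infty$. Since $\DD\Psi\to0$, the connections then subconverge modulo gauge to Yang-Mills connections of energy $E_\infty$.

At a Yang-Mills connection on a surface, the nullity of the Hessian modulo gauge is the first Betti number with coefficients in the flat centralizer bundle of the curvature \cite[\S5]{AtB}. On $S^2$ this number is zero. Taylor's theorem in a Coulomb slice therefore gives, for large $t$,
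\[
E-E_\infty\leq C\int|\DD\Psi|^2\leq-CE'.
\]
So $E-E_\infty$ decays exponentially. By \eqref{f:gap} and interpolation, $S$ and $D\phi$ decay exponentially with all derivatives. Equation \eqref{f:flow} then gives exponential convergence of $(g_t,A_t)$ itself.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t:main}]
Statements (1) and (2) are Proposition \ref{p:conv1}. When $\chi>0$, Propositions \ref{p:conv2} and \ref{p:conv3} show that (I) and (II) correspond to $m=0$ and $m>0$ respectively. They therefore prove (3) and (4).

Suppose finally that $\Sigma$ is smooth, and normalize the limiting metric to have unit area. The bounds on $V\phi$ and its derivatives show that $A_t$ is precompact in $C^\infty$ modulo gauge. Every limit lies in the closure of $\cG^c\cdot A_0$ and has curvature of constant norm $m$. By \eqref{f:m} and the Cauchy-Schwarz inequality, its Yang-Mills energy equals the infimum over this orbit. By \cite[Theorem A]{Tra}, a connection in the orbit closure that attains this infimum is gauge equivalent to the limit of the Yang-Mills flow of $A_0$. This proves the last assertion.
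\end{proof}

\begin{proof}[Proof of Corollary \ref{c:Hopf}]
Up to gauge and constant normalizing factors, invariant pluriclosed flow is RYM flow with $K=T^2$ on the base; see \cite[\S6]{S19} and \cite[\S2.4]{S21}. The calculation is local, so it applies over $S^2(p,q)$. The real Chern class of the fibration is nonzero, since $b_1(M_{p,q,\gamma})=1$. Hence $m>0$, and Theorem \ref{t:main}(4) applies. If $p=q=1$ we are done.

If $p\neq q$, we may take the diffeomorphisms to preserve orientation, since \eqref{f:soliton} has a reflection symmetry. They fix the cone points, so they preserve the isomorphism class of the orbibundle. The section $\phi/|\phi|$ tends to the constant vector $m^{-1}\int F_{A_0}$, so the pulled back curvature forms converge. Since $H^1(\Sigma,\mathbb R)=0$, the connections converge modulo gauge. The metrics $\pi^*g_t+\IP{A_t,A_t}$ on the total space therefore converge modulo diffeomorphisms. The limit solves \eqref{f:steady}, so by the same reduction it is a steady generalized Ricci soliton, with three-form $\IP{F_A\wedge A}$.
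\end{proof}

\end{document}
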